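\documentclass[11pt,letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Stp}{\textsc{Steiner Tree}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\F}{\mathbb{F}}

\title{A simple Monte-Carlo algorithm for Steiner Tree parameterized by clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small\noindent
Bojikian and Kratsch [ICALP 2024] proved that \Stp\ has a one-sided error Monte-Carlo algorithm with running time $3^kn^{\Oh(1)}$ when a $k$-clique-expression is part of the input. Their proof develops a calculus of connectivity patterns, passes through two notions of representation, applies the Isolation Lemma twice, and ends with a fast convolution over a lattice.

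We give a short proof of the same theorem that needs none of these steps. We allow the expression to skip joins and to withdraw label classes from all later joins, and we apply cut-and-count to the subgraphs that arise in this way. Three states per label then suffice. The algorithm evaluates a single polynomial at a random point, using one recurrence for each of the four operations. The only outside result in the proof is the Schwartz--Zippel lemma.
\end{abstract}

\section{Introduction}

Many hard graph problems can be solved in time $\alpha^kn^{\Oh(1)}$ on a decomposition of width $k$, and much work has gone into finding the best base $\alpha$ for each problem and each width measure. Connectivity constraints are difficult in this setting, because a partial solution seems to have to remember how its components meet the boundary. The \emph{cut-and-count} technique of Cygan et al.~\cite{CNPPRW} avoids this by counting, modulo two, the ways to distribute the components over the two sides of a cut. For \Stp\ parameterized by treewidth it gives base~$3$. We consider the same problem for \emph{clique-width}~\cite{CO}, which can also be small on dense graphs.

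\paragraph{State of the art.}
Bergougnoux and Kant\'e~\cite{BKa} solved \Stp\ in single-exponential time on clique-expressions. Hegerfeld and Kratsch~\cite{HK} brought cut-and-count to this setting, but for \Stp\ their methods stop at base $4$. Bojikian and Kratsch~\cite{BK24} reached base $3$ with a technique called \emph{isolating a representative}. They describe partial solutions by connectivity patterns and replace these by complete patterns, which preserves the existence of a solution. They then pass to a basis of $3^k$ patterns, which preserves parities. Both replacements are shown to be compatible with the operations of the expression, and a second round of isolation reconciles them. Their later algorithms for \textsc{Connected Odd Cycle Transversal}~\cite{BK25} and \textsc{Connected Feedback Vertex Set}~\cite{BK26} handle connectivity by the same technique. We know of no proof of the bound $3^k$ that avoids it.

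\paragraph{Our work.}
We give a direct proof of the main theorem of~\cite{BK24}.

\begin{theorem}\label{thm:main}
Given a graph $G=(V,E)$ with a $k$-clique-expression, terminals $T\subseteq V$, and an integer $b$, a randomized algorithm can decide in time $3^kn^{\Oh(1)}$ whether $G$ has a connected subgraph that contains $T$ and has exactly $b$ vertices. It has no false positives, and it returns a false negative with probability at most $2^{-n}$.
\end{theorem}

The proof consists of three lemmas, and the whole dynamic program is given by recurrences \eqref{eq:intro}--\eqref{eq:join}. It uses no patterns, no representative families, and no convolution algorithm. On an expression with $m$ nodes, one trial with success probability $1/2$ costs $\Oh(3^kmb^2)$ operations in a field with $\Oh(m)$ elements.

\paragraph{Further related work.}
Under the Strong Exponential-Time Hypothesis (SETH), the base $3$ is optimal already for pathwidth~\cite{CNPPRW}, and hence for clique-width. Recent preprints announce a refutation of ETH, and with it SETH; see Lampis and Vasilakis~\cite{LV} for a discussion. Theorem~\ref{thm:main} is unconditional and is not affected.

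\paragraph{Organization.}
Section~\ref{sec:tech} explains the idea and its sources, and Section~\ref{sec:pre} fixes notation. Section~\ref{sec:runs} defines our partial solutions. Section~\ref{sec:cuts} reduces the problem to testing whether a polynomial is zero, and Section~\ref{sec:algo} evaluates this polynomial. We conclude in Section~\ref{sec:conclusion}.

\section{Technical contribution}\label{sec:tech}

\subparagraph{Three states.}
In plain cut-and-count, the solution vertices of a label class can occupy neither side of the cut, the first, the second, or both. This gives four states. Suppose that a later join connects the class to some solution vertex. Then all of its solution vertices end up in one component, so the last state is useless. If there is no such join, then the state of the class does not matter at all. Which case applies depends on the solution, so we guess it. Vertices are \emph{active} until we decide to \emph{retire} their class, and joins see only active vertices. Each sequence of guesses builds an actual subgraph of $G$, so a wrong guess can lose edges but cannot create a false solution. Every sequence gets its own monomial, so different sequences cannot cancel.

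\subparagraph{The tables.}
A table entry prescribes for each label the side, $1$ or $2$, of its active vertices, or forbids active vertices by the value $0$. It does not require that active vertices exist. For this reason a union is a pointwise product and a relabeling is a substitution. Only a join must know that its two classes are nonempty, and a four-term inclusion--exclusion checks this.

\subparagraph{Origin of the ideas.}
The cancellation of disconnected subgraphs is cut-and-count~\cite{CNPPRW}. Keeping or retiring a class corresponds to fixing or forgetting a label in~\cite{BK24}, and our variables play the role of the weights that are put on these actions there. That paper also suggests, in a footnote, that a cut-and-count basis could serve for its low-rank step. Hegerfeld and Kratsch~\cite{HK} save states by distinguishing live from dead labels of $G$; in effect, we guess this distinction for the subgraph induced by the solution. Storing tables in a form in which convolution is pointwise follows Bj\"orklund et al.~\cite{BHKK} and Lokshtanov and Nederlof~\cite{LN}. Identity testing in characteristic two is a standard substitute for isolation (see, e.g.,~\cite{Wil}). What we add is to read the guesses as building a subgraph, and to count the cuts of that subgraph directly. This is what removes the need for both notions of representation.

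\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\dots,k\}$, and $\ind{\varphi}$ is $1$ if $\varphi$ holds and $0$ otherwise. A \emph{$k$-clique-expression} is a rooted tree in which every node $x$ defines a graph $G_x$ with vertex set $V_x$ and a labeling $\lab_x\colon V_x\to[k]$. There are four types of nodes.
\begin{itemize}
\item An \emph{introduce} node $i(v)$ is a leaf. Its graph is the single vertex $v$ with label $i$.
\item A \emph{union} node takes the disjoint union of the labeled graphs of its children $x_1$ and $x_2$.
\item A \emph{relabel} node with child $x'$ has $G_x=G_{x'}$ and $\lab_x=\rho\circ\lab_{x'}$, where $\rho\colon[k]\to[k]$ sends some label $i$ to a label $j$ and fixes all other labels.
\item A \emph{join} node $\eta_{i,j}$ with child $x'$, where $i\neq j$, keeps the labeling and adds to $G_{x'}$ all missing edges between vertices of label $i$ and vertices of label $j$.
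\end{itemize}
The root $r$ satisfies $G_r=G$. Let $m$ be the number of nodes and $n$ the size of the input.\footnote{As usual, one may equally take $n=|V|$: expressions can be assumed to have $\Oh(k^2|V|)$ nodes~\cite{CO,BKa}, and for $k>|V|$ it is fast enough to try all vertex sets.} After discarding unused labels we have $k\le 2m$.

A \emph{solution} is a set $S$ with $T\subseteq S\subseteq V$ and $|S|=b$ such that $G[S]$ is connected. The subgraph sought in Theorem~\ref{thm:main} exists if and only if a solution does. We assume $1\le b\le|V|$, as the other cases are trivial. We also assume $T\neq\emptyset$, since otherwise we can try $T=\{v\}$ for each $v\in V$. Fix a terminal $v_0\in T$, and let $C_{v_0}=\{1\}$ and $C_v=\{1,2\}$ for $v\neq v_0$.

\begin{lemma}[Schwartz~\cite{Sch}, Zippel~\cite{Zip}]\label{lem:sz}
A nonzero multivariate polynomial of total degree at most $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.
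\end{lemma}

\section{Partial solutions as runs}\label{sec:runs}

A \emph{choice} is a pair $(x,K)$, where either $x$ is an introduce node $i(v)$ and $K\subseteq\{i\}$, or $x$ is a join node $\eta_{i,j}$ and $K\subseteq\{i,j\}$. It records that the operation at $x$ is carried out and that, of the labels involved, those in $K$ are kept active.

\begin{definition}\label{def:run}
A \emph{run} at a node $x$ is a set $R$ of choices. It comes with a graph $H_R$ and a set of \emph{active} vertices of $H_R$. Runs are defined recursively.
\begin{itemize}
\item Introduce $i(v)$. For each $K\subseteq\{i\}$, the set $\{(x,K)\}$ is a run. Its graph is the vertex $v$, which is active if and only if $i\in K$. If $v\notin T$, then $\emptyset$ is also a run, with the empty graph.
\item Union. The runs are the sets $R_1\cup R_2$, where $R_1$ is a run at $x_1$ and $R_2$ is a run at $x_2$. We take the union of their graphs and of their active sets.
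\item Relabel. The runs are those at $x'$, with the same graphs and active sets.
\item Join $\eta_{i,j}$. Every run $Q$ at $x'$ is a run at $x$, with the same graph and active set; we say that it \emph{skips} $x$. Call $Q$ \emph{joinable} if it has an active vertex of label $i$ and an active vertex of label $j$. In this case $Q\cup\{(x,K)\}$ is also a run, for each $K\subseteq\{i,j\}$. It arises from $Q$ by adding all missing edges between active vertices of label $i$ and active vertices of label $j$, and then making all vertices with a label in $\{i,j\}\setminus K$ inactive.
\end{itemize}
\end{definition}

From a run at $x$ we can read off its choice at $x$, if any, and the runs at the children. Hence no set is produced in two ways, and its graph and active set are well defined. By induction, a run $R$ at $x$ has at most one choice per node, and $H_R$ is a subgraph of $G_x$ that contains $T\cap V_x$. Conversely, every induced subgraph of $G_x$ that contains $T\cap V_x$ occurs.

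\begin{lemma}\label{lem:complete}
Let $x$ be a node, let $T\cap V_x\subseteq S\subseteq V_x$, and let $L\subseteq[k]$. There is a run $R$ at $x$ with $H_R=G_x[S]$ whose active set is $\{v\in S\colon\lab_x(v)\in L\}$.
\end{lemma}
\begin{proof}
We use induction on $x$. At an introduce node $i(v)$, take $\emptyset$ if $S=\emptyset$, and $\{(x,L\cap\{i\})\}$ otherwise. At a union node, combine the runs for $(S\cap V_{x_1},L)$ and $(S\cap V_{x_2},L)$. At a relabel node, take the run for $(S,\rho^{-1}(L))$.

Let $x$ be a join node $\eta_{i,j}$. If one of the labels $i,j$ does not occur in $S$, then $G_x[S]=G_{x'}[S]$, so we take the run at $x'$ for $(S,L)$ and skip $x$. Otherwise, let $Q$ be the run at $x'$ for $(S,L\cup\{i,j\})$. All vertices of $S$ with label $i$ or $j$ are active in $Q$. Thus $Q$ is joinable, and $Q\cup\{(x,L\cap\{i,j\})\}$ has graph $G_x[S]$ and the required active set.
\end{proof}

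\section{Counting cuts}\label{sec:cuts}

\begin{definition}
A \emph{state} is a map $\sigma\colon[k]\to\{0,1,2\}$. A \emph{$\sigma$-cut} of a run $R$ at $x$ assigns to each vertex $v$ of $H_R$ a \emph{side} $\chi(v)\in C_v$, such that
\begin{itemize}
\item $\chi(u)=\chi(v)$ for every edge $uv$ of $H_R$, and
\item $\chi(v)=\sigma(\lab_x(v))$ for every active vertex $v$.
\end{itemize}
Let $c_x(R,\sigma)$ be the number of $\sigma$-cuts of $R$. Take a variable $z$ and a variable $Y_e$ for each choice $e$, and define the integer polynomials
\[
M_R=z^{|V(H_R)|}\prod_{e\in R}Y_e
\qquad\text{and}\qquad
P_x(\sigma)=\sum_{R\text{ run at }x}c_x(R,\sigma)\,M_R .
\]
\end{definition}

Since $0$ is not a side, $c_x(R,\sigma)=0$ whenever $R$ has an active vertex whose label is mapped to $0$. Let $\overline 0$ be the all-zero state. Let $F\in\mathrm{GF}(2)[Y]$ be the coefficient of $z^b$ in $P_r(\overline 0)$, reduced modulo two. Its total degree is at most $m$.

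\begin{lemma}\label{lem:root}
A solution exists if and only if $F\neq0$.
\end{lemma}
\begin{proof}
Let $R$ be a run at $r$. If $R$ has an active vertex, then $c_r(R,\overline 0)=0$. Otherwise, a $\overline 0$-cut puts the component of $v_0\in V(H_R)$ on side $1$ and every other component of $H_R$ on either side. So $c_r(R,\overline 0)=2^{q-1}$, where $q$ is the number of components. Distinct runs have distinct products $\prod_{e\in R}Y_e$. Hence $F\neq0$ if and only if some run $R$ at $r$ has no active vertex and has a connected graph $H_R$ on $b$ vertices.

For such a run, $V(H_R)$ is a solution, because $H_R$ is a subgraph of $G$ that contains $T$. Conversely, for a solution $S$, Lemma~\ref{lem:complete} with $L=\emptyset$ gives such a run.
\end{proof}

\section{Algorithm}\label{sec:algo}

At a join node $\eta_{i,j}$, we write $\sigma_{st}$ for the state that maps $i$ to $s$ and $j$ to $t$, and that agrees with $\sigma$ on all other labels.

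\begin{lemma}\label{lem:rec}
For every node $x$ and state $\sigma$, the recurrence for the type of $x$ holds:
\begin{align}
&\text{introduce $i(v)$:} & P_x(\sigma)&=\ind{v\notin T}+z\bigl(|C_v|\,Y_{(x,\emptyset)}+\ind{\sigma(i)\in C_v}\,Y_{(x,\{i\})}\bigr),\label{eq:intro}\\
&\text{union:} & P_x(\sigma)&=P_{x_1}(\sigma)\,P_{x_2}(\sigma),\label{eq:union}\\
&\text{relabel:} & P_x(\sigma)&=P_{x'}(\sigma\circ\rho),\label{eq:relabel}\\
&\text{join $\eta_{i,j}$:} & P_x(\sigma)&=P_{x'}(\sigma)+\sum_{s\in\{1,2\}}\ \sum_{K\subseteq\{i,j\}}\ind{\sigma(K)\subseteq\{s\}}\,Y_{(x,K)}\,D_s,\label{eq:join}
\end{align}
where $D_s=P_{x'}(\sigma_{ss})-P_{x'}(\sigma_{s0})-P_{x'}(\sigma_{0s})+P_{x'}(\sigma_{00})$.
\end{lemma}
\begin{proof}
The three terms of \eqref{eq:intro} come from the runs in which $v$ is absent, inactive, and active, respectively. At a union node, a $\sigma$-cut of $R_1\cup R_2$ is a pair of $\sigma$-cuts of $R_1$ and $R_2$, and $M_{R_1\cup R_2}=M_{R_1}M_{R_2}$. This gives \eqref{eq:union}. At a relabel node we have $\sigma\circ\lab_x=(\sigma\circ\rho)\circ\lab_{x'}$, which gives \eqref{eq:relabel}.

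Let $x$ be a join node. The runs that skip $x$ contribute $P_{x'}(\sigma)$. Every other run has the form $R=Q\cup\{(x,K)\}$ with $Q$ joinable, and $M_R=Y_{(x,K)}M_Q$. Let $A$ be the set of active vertices of $Q$ with label $i$ or $j$. Both labels occur in $A$, so $H_R[A]$ is connected, and each $\sigma$-cut of $R$ puts all of $A$ on one side $s$. This is possible only if $\sigma(K)\subseteq\{s\}$, since the vertices of $A$ with a label in $K$ remain active. If $\sigma(K)\subseteq\{s\}$, then the $\sigma$-cuts of $R$ that put $A$ on side $s$ are exactly the $\sigma_{ss}$-cuts of $Q$. Indeed, both require side $s$ on $A$, all new edges lie inside $A$, and the remaining conditions coincide. Therefore
\begin{equation}\label{eq:fire}
c_x(R,\sigma)=\sum_{s\in\{1,2\}}\ind{\sigma(K)\subseteq\{s\}}\,c_{x'}(Q,\sigma_{ss}).
\end{equation}
Next, consider an arbitrary run $Q$ at $x'$ and $s\in\{1,2\}$. The coefficient of $M_Q$ in $D_s$ is
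\[
c_{x'}(Q,\sigma_{ss})-c_{x'}(Q,\sigma_{s0})-c_{x'}(Q,\sigma_{0s})+c_{x'}(Q,\sigma_{00}).
\]
If $Q$ is joinable, then the last three terms are zero, because each of their states maps the label of an active vertex to $0$. If $Q$ is not joinable, say without an active vertex of label $i$, then $c_{x'}(Q,\cdot)$ does not depend on the value at $i$, and the four terms cancel in pairs. Hence
\[
D_s=\sum_{Q\text{ joinable}}c_{x'}(Q,\sigma_{ss})\,M_Q .
\]
By \eqref{eq:fire}, the double sum in \eqref{eq:join} is thus the contribution of the runs that do not skip $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F$ be the smallest field of characteristic two with at least $2m$ elements. It can be constructed in time $m^{\Oh(1)}$ by exhaustive search for an irreducible polynomial. In one \emph{trial}, we substitute independent uniformly random elements of $\F$ for the $\Oh(m)$ variables $Y_e$. Using Lemma~\ref{lem:rec}, we compute the images of all $P_x(\sigma)$ in the ring $\F[z]/(z^{b+1})$, from the leaves to the root. The trial accepts if the coefficient of $z^b$ in the image of $P_r(\overline 0)$ is nonzero.

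There are $3^km$ table entries. Each takes $\Oh(1)$ ring operations, and hence $\Oh(b^2)$ operations in $\F$. So a trial runs in time $3^kn^{\Oh(1)}$.

The tested coefficient is the value of $F$ at the random point. If there is no solution, then $F=0$ by Lemma~\ref{lem:root}, and the trial rejects. If there is one, then $F\neq0$, and by Lemma~\ref{lem:sz} the trial rejects with probability at most $m/|\F|\le1/2$. We perform $n$ independent trials and answer yes if any of them accepts.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Cut-and-count solves \Stp\ in time $3^kn^{\Oh(1)}$ on $k$-clique-expressions, once it is applied to runs of the expression instead of induced subgraphs. The algorithms of~\cite{BK25,BK26}, with bases $12$ and $18$, combine three connectivity states per label with states for bipartiteness or acyclicity. It would be interesting to see how far runs shorten those proofs.

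\end{document}
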